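\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\begin{document}
\title{Localization in the Quantum East Model:\\
Pure Point Spectrum and the Decay of Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum East model is a translation-invariant spin chain, with one
parameter $s$, in which a site can flip only next to a particle on its
left. It is a standard candidate for localization without disorder, and
numerical work has predicted a localized phase for $s>0$. We prove that
for every $s>0$ the Hamiltonian has pure point spectrum on the whole
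space spanned by finite configurations, so that a finite set of particles
never spreads to infinity. We also show that the ground state occupies
the site at distance $\ell$ from its first particle with probability
$e^{O(\ell)}(\ell^{-1}\log\ell)^{2\ell}$. This confirms the predicted
superexponential decay, and shows that the factorial law given by
perturbation theory is too small for every $s>0$. The upper bound compares
eigenfunctions with a random walk on configurations, whose paths we
analyze recursively. The lower bound comes from an explicit family of paths.
\end{abstract}

\section{Introduction}

The {\em quantum East model} has one qubit at each site of $\Z$, with basis
states ``empty'' and ``occupied'', and Hamiltonian
\begin{equation}
H=\sum_i n_i\,(1-g\sigma_{i+1}),\qquad g=e^{-s}. \label{Hdef}
\end{equation}
Here $n_i$ projects onto the occupied state at site $i$, and $\sigma_i$
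flips that site. The number of particles is not conserved, but the leftmost
particle is never flipped. So the space spanned by non-empty finite
configurations is a direct sum of translates of $\ell^2(\Omega)$, where
$\Omega$ consists of the finite subsets of $\Z$ with least element $0$.
For $x\in\Omega$ write $N(x)=|x|$ and $r(x)=\max x$, and write $x\sim y$ if
$y$ is obtained from $x$ by flipping site $i+1$ for some $i\in x$. This
makes $\Omega$ a connected graph in which $x$ has degree $N(x)$. If $A$ is
its adjacency operator, then
\[ H=N-gA \quad\mbox{on } \ell^2(\Omega). \]
For $s>0$ this operator is self-adjoint and $H\ge 1-g>0$ (see the Appendix).

Van Horssen, Levi and Garrahan \cite{HLG} introduced the model, a quantum
version of the classical chain of J\"ackle and Eisinger \cite{JE}, in order
to ask whether a kinetic constraint can localize a system with no disorder.
Pancotti, Giudice, Cirac, Garrahan and Ba\~nuls \cite{PGC}, whose
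Hamiltonian is $H/2$, found numerically that for $s>0$ the ground state
$\psi_0$ is gapped and is localized near its first particle. They obtained
exponential decay by adiabatic continuation from $s=\infty$, which applies
as long as the gap stays open. Their data showed faster decay, and
perturbation theory at large $s$ led them to the approximation
\begin{equation}
\langle\psi_0,n_\ell\psi_0\rangle\approx (g^\ell/\ell!)^2 . \label{pred}
\end{equation}
Decay like $e^{-\ell\log\ell}$ is the input to their construction of
non-thermal states at arbitrary energy density. Further numerical studies
include \cite{BPS,DL}. As far as we know, there has been no proof of a gap
for all $s>0$, of any superexponential bound, or of localization at all
energies. We prove all three, and determine the rate of decay.

\begin{Theorem}\label{T1}
Let $s>0$ and let $\Sigma$ be the spectrum of $H$ on $\ell^2(\Omega)$.\\
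(a) The essential spectrum is $\Sigma+\Sigma$. The bottom $E_0$ of $\Sigma$
is a simple isolated eigenvalue, with a strictly positive unit eigenvector
$\psi_0$.\\
(b) $\Sigma$ is countable, and $\ell^2(\Omega)$ has an orthonormal basis of
eigenvectors. For every $\phi\in\ell^2(\Omega)$,
\begin{equation}
\lim_{\ell\to\infty}\ \sup_{t\in\mathbb{R}}\ \sum_{x:\,r(x)\ge\ell}
|(e^{-itH}\phi)(x)|^2=0 . \label{tight}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $s>0$.\\
(a) If $\psi$ is a unit eigenvector with eigenvalue outside
$\Sigma+\Sigma$, for instance $\psi_0$, then for some $C<\infty$
\[ \sum_{x:\,r(x)\ge\ell}|\psi(x)|^2\le
\Big(\frac{C\log\ell}{\ell}\Big)^{2\ell},\qquad \ell\ge2 . \]
(b) For some $c>0$,
\[ \langle\psi_0,n_\ell\psi_0\rangle\ge
\Big(\frac{c\log\ell}{\ell}\Big)^{2\ell},\qquad \ell\ge2 . \]
\end{Theorem}

Thus, with natural logarithms,
\[ -\log\langle\psi_0,n_\ell\psi_0\rangle
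=2\ell\log\ell-2\ell\log\log\ell+O(\ell), \]
and $s$ affects only the error term. Formula (\ref{pred}) has the correct
leading term, but misses a factor $(\log\ell)^{2\ell}$. Section \ref{Sheur}
explains where that factor comes from.

We prove Theorem \ref{T1} in section \ref{Sspec}, by cutting a widely
spread configuration into two pieces, neither of which can move its first
particle. Theorem \ref{T2}(a) takes most of the work. Section \ref{Swalk}
bounds an eigenfunction by the generating function of a hitting time for an
auxiliary random walk. Section \ref{Supper} shows that a path which quickly
empties a long interval must contain many improbable steps. Theorem
\ref{T2}(b) is proved in section \ref{Slower}. Section \ref{Scomp} treats
finite chains and states of positive density, and shows that the condition
$s>0$ is necessary for a ground state to exist.

\subsection{Remarks on earlier work and on scope}

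{\bf 1.} The closest rigorous result is that of De Roeck, Hannani, Lerose
and Vandenbosch \cite{DHLV}. For a fixed number of interacting particles in
a linear potential, they prove pure point spectrum, and decay faster than
every exponential away from the essential spectrum. They obtain
countability by induction from a theorem of Hunziker--van Winter--Zhislin
(HVZ) type, and our proof of Theorem \ref{T1} shares this plan. In our
setting there is no external field and no conserved particle number, and
the induction is on energy.

{\bf 2.} Paths in $\Omega$ are plays of Bennett's reversible pebble game
\cite{Ben}. Site $\ell$ can be reached with only about $\log_2\ell$
particles present at any one time \cite{Ben,CDG}. So Theorem \ref{T2}(a) is
not the effect of a linear energy barrier: what matters is that paths with
few particles are long. Charging recursively for intervals that are emptied
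and refilled is an idea from lower bounds for pebbling; see Kr\'alovi\v{c}
\cite{Kra} and Blocki, Holman and Lee \cite{BHL}. Those papers bound the
cost of the best path, while we must bound a sum over all paths.

{\bf 3.} Theorem \ref{T1} covers arbitrarily large energies and particle
numbers, but it concerns density zero. We do not claim many-body
localization at positive density, where Corollary \ref{Cdens} gives only
very long lifetimes. We give no rate in (\ref{tight}), and no decay
estimate for eigenvalues, if there are any, in the essential spectrum.

\section{Heuristics}\label{Sheur}

Nothing in this section is used in the proofs.

\subsection{The direct path}

The amplitude $\psi_0(x)$ is roughly a sum over continuous-time histories
leading from $\{0\}$ to $x$. Each particle costs a factor $e^{-1}$ per unit
time, and a flip which must occur within a time window of length $\tau$
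contributes a factor $g\tau$. The simplest history fills sites
$1,2,\ldots,\ell$ in turn. With $j$ particles present it can afford to wait
a time of order $1/j$ for the next flip. The result is $g^\ell/\ell!$, as in
(\ref{pred}).

\subsection{Clearing behind the front}

Now divide the sites into blocks of lengths $b_1,b_2,\ldots$. Once the
front has crossed a block, remove all its particles except the last, from
right to left. In block $\alpha$ the front leaves about $\alpha$ permanent
particles behind it, so each of its steps contributes about $1/\alpha$.
Each removal contributes about $1/b_\alpha$, and removals proceed
concurrently with the front. Provided $b_\alpha\le\alpha$, the total is
\[ e^{O(\ell)}\prod_\alpha(\alpha b_\alpha)^{-b_\alpha} . \]
Equal blocks give $e^{O(\ell)}/\ell!$ again. But the product is largest
when $b_\alpha$ is proportional to $1/\alpha$, and since the harmonic
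series diverges, $\alpha b_\alpha$ is then of order $\ell/\log\ell$. These
histories use about $2\ell$ flips, so they are absent from the lowest order
in $g$. The upper bound has to show that nesting such clearings gains
nothing more.

\section{The spectrum}\label{Sspec}

From here until section \ref{Scomp} we fix $0<g<1$.

\subsection{Cutting a configuration}

\begin{Lemma}\label{Lcut}
Let $\phi_k$ be unit vectors with $\|(H-E)\phi_k\|\to0$ and
$\phi_k(x)\to0$ for each $x$. Then $E\in\Sigma+\Sigma$.
\end{Lemma}

{\em Proof.} For an integer $R\ge3$, the {\em $R$-cluster} of $x$ is the
set of particles reachable from $0$ by jumps of length less than $R$ within
$x$. Call $x$ {\em $R$-split} if this is not all of $x$. Let $Z_R$ be the
set of configurations having two particles at distance $R-1$ or $R$. We
first show that for each $\varepsilon>0$ there are $R$ and $\phi\ne0$ with
\begin{equation}
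\|(H-E)\phi\|\le\varepsilon\|\phi\| , \label{approx}
\end{equation}
where $\phi$ is supported on $R$-split configurations outside $Z_R$ with a
bounded number of particles.

By (\ref{Nbound}), $\|(N+1)\phi_k\|\le C$ for all $k$. Put
$\chi=\min(1,(2-N/K)^+)$. Since $\chi$ changes by at most $1/K$ along an
edge, (\ref{Abound}) gives
\[ \|(1-\chi)\phi_k\|\le C/K,\qquad \|[A,\chi]\phi_k\|\le C/K . \]
A configuration with at most $2K$ particles lies in $Z_R$ for at most
$4K^2$ values of $R$. So, given $M$, some $R=R_k\in\{3,\ldots,M+2\}$ has
$\|1_{Z_R}\chi\phi_k\|\le2K/\sqrt M$. The configurations with at most $2K$
particles which are not $R$-split lie in a finite set depending only on $K$
and $M$, and on that set $\phi_k\to0$. Let $\phi$ be the restriction of
$\chi\phi_k$ to the $R$-split configurations outside $Z_R$. On vectors
supported in $\{N\le2K\}$ the operator $H-E$ has norm at most $4K+1+|E|$.
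We therefore get (\ref{approx}) by taking $K$, then $M$, then $k$ large.

Write an $R$-split configuration as $x=y\cup(b+z)$, where $y$ is its
$R$-cluster and $b$ is the least site of $x\setminus y$. Then
$y,z\in\Omega$, and $x\mapsto(b,y,z)$ is injective. We claim that if
$x\notin Z_R$, then its neighbors are $R$-split and correspond exactly to
the triples $(b,y',z)$ with $y'\sim y$ and $(b,y,z')$ with $z'\sim z$.

The two pieces of $x$ are more than $R$ apart, so after one flip they are
at least $R$ apart. The least particle of each piece survives. It remains
to see that $y'$ is still connected by short jumps. This is clear if a
particle was added. If $v$ was removed, it had an adjacent particle $u$
which remains. Any particle at distance less than $R$ from $v$ is at
distance at most $R-2$ from $v$, because $x\notin Z_R$. It is therefore at
distance less than $R$ from $u$. This proves the claim.

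So we may regard $\phi$ as an element of
$\bigoplus_b\ell^2(\Omega\times\Omega)$, and $H$ acts on it as
$H\otimes1+1\otimes H$ in each summand. That operator has spectrum
$\Sigma+\Sigma$, a closed set because $\Sigma$ is closed and bounded below.
By (\ref{approx}), $E$ is within $\varepsilon$ of this set. \qed

\subsection{Proof of Theorem \ref{T1}}

By Weyl's criterion and Lemma \ref{Lcut}, the essential spectrum is
contained in $\Sigma+\Sigma$. Conversely, let $E',E''\in\Sigma$. Choose
finitely supported unit vectors $\phi',\phi''$ satisfying (\ref{approx})
for $E',E''$ respectively. For large $b$ define
$\phi_b(y\cup(b+z))=\phi'(y)\phi''(z)$. These are unit vectors tending
weakly to $0$, and $\|(H-E'-E'')\phi_b\|\le2\varepsilon$. So $E'+E''$ is in
the essential spectrum.

In particular the essential spectrum starts at $2E_0>E_0$, and $E_0$ is an
isolated eigenvalue. Simplicity and positivity follow from the
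Perron--Frobenius argument recalled in the Appendix. This proves (a).

The set $\Sigma_j=\Sigma\cap[0,jE_0)$ is empty for $j=1$. By (a),
$\Sigma_{j+1}$ is contained in the union of $\Sigma_j+\Sigma_j$ and the
discrete spectrum, which is countable. By induction $\Sigma$ is countable,
so every spectral measure is atomic and the eigenvectors are complete.
Finally, (\ref{tight}) holds for finite linear combinations of
eigenvectors, and extends to all $\phi$ because $e^{-itH}$ is unitary. \qed

\subsection{Higher dimensions}

Theorem \ref{T1} also holds on $\Z^\nu$, for
$H=\sum_i\sum_{j=1}^\nu n_i(1-g\sigma_{i+e_j})$. Interpret ``least'' in the
lexicographic order, use the $\ell^1$ distance between sites, and let
$r(x)$ be the largest distance of a particle from $0$. Then $H=\nu N-gA$,
where $A$ is the adjacency operator of a multigraph with degrees $\nu N$,
and (\ref{Abound}) holds with an extra factor $\nu$. The proofs above apply
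as written, apart from the values of constants. The multigraph is no longer
connected, so the assertions of simplicity and positivity in (a) are omitted.

\section{Comparison with a random walk}\label{Swalk}

Call a random path $X_0\sim X_1\sim\cdots$ in $\Omega$ a
{\em $B$-regular walk} if, for all $t$ and $y$,
\[ \PP(X_{t+1}=y\mid X_0,\ldots,X_t)\le B/N(X_t) . \]
Simple random walk is $1$-regular. Throughout this section $\psi$ is a unit
eigenvector with eigenvalue $E\notin\Sigma+\Sigma$.

\begin{Proposition}\label{Pwalk}
There are a finite set $F\subset\Omega$ and constants $B\ge1$ and
$0<\lambda<1$ with the following property. For each $x$ there are a
$B$-regular walk from $x$ and a random time $T\le\infty$, with $X_T\in F$
on $\{T<\infty\}$, such that $|\psi(x)|\le\EE\lambda^T$.
\end{Proposition}

Where $N$ is large, simple random walk will do. Where $N$ is small the
eigenvalue equation gives no contraction in one step, and we need a
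resolvent estimate.

\subsection{A resolvent estimate}

The eigenspace of $E$ is finite-dimensional, so there is a finite set $F_0$
on which none of its non-zero elements vanishes identically. Put
$H'=H-E+i1_{F_0}$. If $H'\phi=0$, the imaginary part of
$\langle\phi,H'\phi\rangle$ shows that $\phi$ vanishes on $F_0$. Then
$H\phi=E\phi$, and so $\phi=0$. Also $H'$ is Fredholm of index zero, being
a finite rank perturbation of $H-E$. Hence $G=(H')^{-1}$ is bounded, and by
(\ref{Nbound}) so is $(N+1)G$.

Put $\rho=\sqrt g$. Fix an integer $K\ge E/(1-\rho)$ so large that
$\Lambda=\{x:N(x)\le K\}$ contains $F_0$. Write $\dist$ for graph distance
in $\Omega$.

\begin{Lemma}\label{Lgreen}
For some $c>0$,
\[ \sup_{x\in\Lambda}\ \sum_y|G(x,y)|\,e^{c\dist(x,y)}<\infty . \]
\end{Lemma}

{\em Proof.} We start with the argument of Combes and Thomas \cite{CT}. Let
$f$ be a bounded real function changing by at most $2c$ along each edge.
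The entries of $e^fH'e^{-f}-H'$ are dominated by those of $(e^{2c}-1)A$. By
(\ref{Abound}), for small $c$ the product of this difference with $G$ has
norm at most $1/2$. Therefore $\|e^fGe^{-f}\|\le2\|G\|$. Taking
truncations of $f=2c\dist(\cdot,y)$ gives
\[ |G(x,y)|\le2\|G\|e^{-2c\dist(x,y)} . \]
Balls in $\Omega$ grow too fast for us to sum this over all $y$, but we can
sum over $\Lambda$. If $\dist(x,z)\le j$, every particle of $z$ lies at
most $j$ sites to the right of a particle of $x$. For $x\in\Lambda$ there
are thus at most $(K(j+1)+1)^K$ such $z\in\Lambda$, and so
\begin{equation}
\sup_{x\in\Lambda}\ \sum_{z\in\Lambda}|G(x,z)|\,e^{c\dist(x,z)}<\infty .
\label{lowsum}
\end{equation}

Next let $D=N-E1_{\Lambda^c}$, so that $D\ge\rho N$. By (\ref{Abound}),
$gD^{-1/2}AD^{-1/2}$ has norm at most $\rho$, and
\[ G_0:=(D-gA)^{-1}=\sum_{j\ge0}(gD^{-1}A)^jD^{-1} . \]
The non-negative matrix $gD^{-1}A$ has row sums at most $\rho$. Decreasing
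$c$ so that $\rho e^c<1$, we get
\begin{equation}
\sup_z\sum_yG_0(z,y)\,e^{c\dist(z,y)}<\infty . \label{freesum}
\end{equation}
The resolvent identity reads $G=G_0+G(E1_\Lambda-i1_{F_0})G_0$. Its middle
factor is bounded and supported in $\Lambda$, so (\ref{lowsum}) and
(\ref{freesum}) give the lemma. \qed

\subsection{Proof of Proposition \ref{Pwalk}}

If $x\notin\Lambda$ then $N(x)-E\ge\rho N(x)$, and the eigenvalue equation
gives
\begin{equation}
|\psi(x)|\le\frac{\rho}{N(x)}\sum_{y\sim x}|\psi(y)| . \label{high}
\end{equation}

Now let $F=\{x:\dist(x,F_0)\le R\}$, with $R$ to be chosen, and take
$x\in\Lambda\setminus F$. Let $\chi$ be the indicator of the ball of radius
$R$ about $x$, and let $\mu$ be the maximum of $|\psi|$ on the ball of
radius $R+1$. Since $\chi$ vanishes on $F_0$, we have
$H'\chi\psi=-g[A,\chi]\psi$. This function is supported at distances $R$
and $R+1$ from $x$. Degrees there are at most $K+R+1$, so it is bounded by
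$(K+R+1)\mu$. Applying $G$ and Lemma \ref{Lgreen},
\[ |\psi(x)|\le Ce^{-cR}(K+R+1)\mu\le\mu/2 \]
for a large $R$ not depending on $x$. We can therefore choose $x^*\ne x$
with
\begin{equation}
\dist(x,x^*)\le R+1,\qquad |\psi(x)|\le\tfrac12|\psi(x^*)| . \label{low}
\end{equation}

Build the walk in stages. A stage beginning at $x\notin\Lambda\cup F$ is one
step of simple random walk. A stage beginning at $x\in\Lambda\setminus F$
follows a fixed geodesic to $x^*$. Let $T$ be the first time at which a
stage would begin in $F$, and after $T$ use simple random walk. Degrees on
the geodesics are at most $B=K+R+1$, so the walk is $B$-regular.

Put $\lambda=\max(\rho,2^{-1/(R+1)})$. By (\ref{high}) and (\ref{low}),
$\lambda^t|\psi(X_t)|$, observed between stages and stopped at $T$, is a
bounded submartingale. Since $|\psi|\le1$, letting the number of stages
tend to infinity gives $|\psi(x)|\le\EE\lambda^T$. \qed

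\section{Proof of the upper bound}\label{Supper}

\subsection{Outline}

The main estimate concerns only the walk.

\begin{Proposition}\label{Pcross}
For $B\ge1$ and $\eta>0$ there is a constant $C$ such that every
$B$-regular walk from any $x\in\Omega$ satisfies
\[ \PP\big(r(X_m)\le r(x)-L\big)\le
e^{\eta m}\Big(\frac{C(1+\log L)}{L}\Big)^L,
\qquad 1\le L\le r(x),\quad m\ge0 . \]
\end{Proposition}

{\em Proof of Theorem \ref{T2}(a).} Take $F,B,\lambda$ from Proposition
\ref{Pwalk}, and choose $\eta$ with $\lambda e^\eta<1$. Let
$\ell_0=\max_{y\in F}r(y)$, and suppose $L=r(x)-\ell_0\ge1$. On $\{T=m\}$
we have $r(X_m)\le r(x)-L$, so
\[ |\psi(x)|\le\sum_m(\lambda e^\eta)^m\Big(\frac{C(1+\log L)}{L}\Big)^L . \]
Hence $|\psi(x)|\le(C'j^{-1}\log j)^j$ whenever $r(x)=j\ge2$. There are
fewer than $2^j$ such $x$. Square, sum over $j\ge\ell$, and enlarge the
constant. \qed

\medskip
To prove Proposition \ref{Pcross} we need a way to record improbable steps.
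Consider a path $x_0\sim x_1\sim\cdots\sim x_m$. Say that the flip from
$x_{t-1}$ to $x_t$ occurs at time $t$, and that the configuration at a
non-integer time $u$ is $x_{\lfloor u\rfloor}$.

A {\em chain} is a sequence of flips at consecutive sites
$i,i+1,\ldots,i+k$, where $k\ge1$, whose times are either increasing or
decreasing. Its $k$ consecutive pairs are its {\em links}. They carry
integer weights $w_1,\ldots,w_k$, listed from left to right, with
\[ w_1=1,\qquad w_{j+1}-w_j\in\{0,1\} . \]
A link is {\em active} between the times of its two flips. A {\em system}
is a family of chains, possibly empty, no two of which share a flip. Its
{\em size} $q$ is its number of links, and its {\em value} $V$ is the sum of
$\log w$ over its links. Its {\em load} at a non-integer time is the total
weight of the active links. It is {\em admissible} if the load never
exceeds the current number of particles.

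The idea is that an active link of weight $w$ has $w$ particles assigned to
it. Its second flip has to compete with the flips those particles cause,
and this costs a factor of order $1/w$.

\begin{Lemma}\label{Lprob}
Let $0<\delta\le1$. The probability that the first $m$ steps of a
$B$-regular walk contain an admissible system of size $q$ and value at
least $v$ is at most
\[ e^{2\delta Bm}\,(8/\delta^2)^q\,e^{-v} . \]
\end{Lemma}

\begin{Lemma}\label{Ldet}
There is an absolute constant $C_0$ such that every path with
$r(x_m)\le r(x_0)-L$, where $L\ge1$, contains an admissible system with
\[ q\le C_0\sqrt{Lm},\qquad V\ge L\log\frac{L}{1+\log L}-C_0\sqrt{Lm} . \]
\end{Lemma}

{\em Proof of Proposition \ref{Pcross}.} The event is impossible unless
$m\ge L$. Take $\delta=\min(1,\eta/(4B))$ and sum the bound of Lemma
\ref{Lprob} over the sizes allowed by Lemma \ref{Ldet}. For some
$C_1=C_1(B,\eta)$ the probability is at most
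\[ \exp\big(\eta m/2+C_1\sqrt{Lm}\,\big)\Big(\frac{1+\log L}{L}\Big)^L . \]
Now use $C_1\sqrt{Lm}\le\eta m/2+C_1^2L/(2\eta)$. \qed

\subsection{Proof of Lemma \ref{Lprob}}

List the chains of a system in the order of their earliest flips. For each,
record its number of links, its weights, and whether it moves left or right
in time. Call this record the {\em shape}. It includes no sites and no
times. Each of the three kinds of data can be chosen in at most $2^q$ ways,
so there are at most $8^q$ shapes of size $q$. Fix one, of value $V\ge v$.

A {\em partial realization} at time $t$ results from reading flips
$1,\ldots,t$ in order and doing one of three things with each:
\begin{itemize}
\item ignore it, for a factor $1$;
\item make it the earliest flip of the next chain in the list, for a factor
$\delta$;
\item use it to complete the pending link of a chain that is started but
unfinished, for a factor $\delta w$, where $w$ is the weight of that link.
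\end{itemize}
The third choice is allowed only if the flip is at the site which that
chain requires next. We also require that, just before each flip is read,
the pending links have total weight at most the current number of
particles. Let $Z_t$ be the sum, over partial realizations at time $t$, of
the product of their factors. Thus $Z_0=1$.

Consider a partial realization at time $t$ which can be extended. The next
flip is at any specified site with conditional probability at most
$B/N(X_t)$, and the pending weights sum to at most $N(X_t)$. So the factors
available at the next step have expected sum at most $1+\delta+\delta B$.
It follows that
\[ \EE Z_m\le(1+\delta+\delta B)^m\le e^{2\delta Bm} . \]
An admissible system of the given shape uses at most $2q$ flips, so if one
exists then $Z_m\ge\delta^{2q}e^V$. Apply Markov's inequality and sum over
shapes. \qed

\subsection{Strips and holes}\label{Sstrips}

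The rest of the argument is deterministic. Fix a path. A {\em strip} $S$
over an interval $J=[i_1,i_2]$ of sites consists of a creation at time
$a_i$ and a removal at time $d_i$, at each site $i\in J$, such that
\[ a_{i_1}<\cdots<a_{i_2}<d_{i_2}<\cdots<d_{i_1} . \]
The creations form one {\em side} of $S$, and the removals form the other.
The {\em region} of $S$ is $\{(i,t):i\in J,\ a_i\le t\le d_i\}$. Write
$L(S)=|J|$, and write $m(S)\ge2L(S)$ for the number of flips in the region.
Let $N_S(u)$ be the number of particles in the region at time $u$.

A {\em hole} of $S$ is an interval $I=[j_1,j_2]\subset J$ which is entirely
empty at some non-integer time $u\in(a_{j_2},d_{j_2})$. Fix such a $u$. For
$i\in I$, let $d_i'$ be the time of the last removal at $i$ before $u$, and
$a_i'$ the time of the first creation after $u$. Then
\[ a_i<d_i'<u<a_i'<d_i . \]
Site $i$ is occupied whenever site $i+1$ flips, so $d_i'$ decreases with
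$i$ and $a_i'$ increases with $i$. Hence $(a,d')$ and $(a',d)$ are strips
over $I$, with disjoint regions inside that of $S$. Call them the earlier
and later {\em children} of the hole, and call $d'$ and $a'$ their
{\em new} sides.

Choose one side of $S$. A system {\em fits} $S$, with that side chosen, if
all its flips lie in the region, none lies on the other side, and its load
is at most $N_S(u)$ at every non-integer time $u$. For a child we always
choose the new side. A system fitting a child then uses no flip from either
side of $S$.

Divide $J$ into {\em blocks} from left to right. A block starting at $i$
ends at the first $j$ for which $[i,j]$ is not a hole, or at $i_2$ if there
is no such $j$. Let the block lengths be $b_1,b_2,\ldots$, and put
$h_\alpha=b_\alpha-1$. If $h_\alpha>0$, the first $h_\alpha$ sites of block
$\alpha$ form a hole $I_\alpha$.

\begin{Lemma}\label{Lglue}
Select any collection of children of the holes $I_\alpha$. For each
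selected child $\gamma$ take a system fitting it, of size $q_\gamma$ and
value $V_\gamma$. Then, for either choice of side, some system fitting $S$
satisfies, with $L=L(S)$,
\[ q\le L+\sum_\gamma q_\gamma,\qquad
V\ge\sum_\alpha b_\alpha\log\alpha-2L+\sum_\gamma(V_\gamma-2q_\gamma) . \]
\end{Lemma}

{\em Proof.} Let $\alpha(j)$ be the index of the block containing $j$. On
the chosen side, link the flips at $j$ and $j+1$ with provisional weight
$\alpha(j)-1$. At most one of these links is active at a time, and this one
is active only at times $u\in(a_j,d_j)$. The intervals $(a_i,d_i)$ are
nested, and none of the first $\alpha(j)-1$ blocks is a hole. So at such a
time each of those blocks contains a particle, which is counted by
$N_S(u)$. The provisional links therefore have load at most $N_S(u)$. The
systems of the children together also have load at most $N_S(u)$, because
their regions are disjoint. No flip has been used by two chains.

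Take all these links, replace every weight $w$ by $\lfloor w/2\rfloor$, and
discard links of weight zero. In each chain the discarded links form a
segment at the left end, so what remains is a chain or nothing. The
resulting system fits $S$.

A link from a child loses at most $\log3<2$ in value. The chosen side
contributes
\[ \sum_{i_1\le j<i_2}\log\max\Big(1,\Big\lfloor\frac{\alpha(j)-1}2
\Big\rfloor\Big)\ge\sum_{i_1\le j<i_2}\log\frac{\alpha(j)}4
\ge\sum_\alpha b_\alpha\log\alpha-\log L-L\log4 , \]
and $\log L+L\log4\le2L$. \qed

\subsection{Proof of Lemma \ref{Ldet}}

We apply Lemma \ref{Lglue} three times, together with the following
inequality. For $\theta>0$, and with $0\log0=0$,
\begin{equation}
\sum_\alpha b_\alpha\log\alpha+\theta\sum_\alpha h_\alpha\log h_\alpha
\ \ge\ \theta L\log\frac{L}{\sum_{\alpha=1}^L\alpha^{-1/\theta}}-\theta L .
\label{logsum}
\end{equation}
Indeed $h_\alpha\log h_\alpha\ge b_\alpha\log b_\alpha-b_\alpha$, so the
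left side is at least
$\theta\sum b_\alpha\log(b_\alpha/\alpha^{-1/\theta})-\theta L$, and the
log-sum inequality applies. For $\theta=\frac34,\frac32,1$ the sum in the
denominator is at most $4$, $3L^{1/3}$ and $1+\log L$ respectively.

\begin{Lemma}\label{Lstrip}
Let $S$ be a strip with either side chosen, and write $L=L(S)$, $m=m(S)$.\\
(a) Some system fitting $S$ has $q\le4\sqrt{Lm}$ and
$V\ge\frac34L\log L-30\sqrt{Lm}$.\\
(b) Some system fitting $S$ has $q\le7\sqrt{Lm}$ and
$V\ge L\log L-60\sqrt{Lm}$.
\end{Lemma}

{\em Proof.} (a) Use induction on $L$. For $L=1$ take the empty system. For
larger $L$, select from each hole $I_\alpha$ a child with the smaller
number of flips, say $m_\alpha$. Then $\sum m_\alpha\le m/2$, and by the
Cauchy--Schwarz inequality
\[ \sum_\alpha\sqrt{h_\alpha m_\alpha}\le\sqrt{Lm/2} . \]
Also $L\le\sqrt{Lm/2}$. Since $h_\alpha<L$, the induction hypothesis
applies to the selected children. Lemma \ref{Lglue} gives a system with
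$q\le5\sqrt{Lm/2}\le4\sqrt{Lm}$. By (\ref{logsum}) with $\theta=\frac34$,
\[ V\ge\tfrac34L\log L-4L-38\sqrt{Lm/2}\ge\tfrac34L\log L-30\sqrt{Lm} . \]

(b) Select both children of every hole $I_\alpha$, and give them the
systems from (a). Their lengths sum to at most $2L$ and their flip counts
to at most $m$, so $\sum_\gamma\sqrt{L(\gamma)m(\gamma)}\le\sqrt{2Lm}$.
Lemma \ref{Lglue} gives $q\le L+4\sqrt{2Lm}\le7\sqrt{Lm}$. Each hole now
supplies $\frac34h_\alpha\log h_\alpha$ twice, so (\ref{logsum}) with
$\theta=\frac32$ gives
\[ V\ge L\log L-6L-38\sqrt{2Lm}\ge L\log L-60\sqrt{Lm} . \qed \]

\medskip
Now take a path as in Lemma \ref{Ldet}, and let $J$ be the interval of $L$
sites ending at $r(x_0)$. The last site of $J$ starts occupied, and all of
$J$ ends empty. Working from right to left, each $i\in J$ has a last
removal time $d_i$, and $d_i>d_{i+1}$. In particular $m\ge L$.

Put $a_i=0$ for $i\in J$. This gives a strip lacking its side of creations,
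and we define its region, holes and blocks as in section \ref{Sstrips}.
Each hole still has its later child, which is a true strip. The proof of
Lemma \ref{Lglue} applies unchanged if we choose the side of removals and
select only later children. Give those children the systems from Lemma
\ref{Lstrip}(b). Their lengths sum to at most $L$ and their flip counts to
at most $m$. Using (\ref{logsum}) with $\theta=1$, we obtain an admissible
system with
\[ q\le L+7\sqrt{Lm},\qquad V\ge L\log\frac{L}{1+\log L}-3L-74\sqrt{Lm} . \]
This proves Lemma \ref{Ldet} with $C_0=77$, and completes the proof of
Theorem \ref{T2}(a). \qed

\section{Proof of the lower bound}\label{Slower}

Since $E_0>0$ and $\psi_0>0$, the eigenvalue equation gives
$\psi_0(x)\ge gN(x)^{-1}\sum_{y\sim x}\psi_0(y)$. Iterate this $m$ times,
keep the paths $x_0\sim\cdots\sim x_m$ from $\{0\}$ to $x$, and write
$1/N=\int_0^\infty e^{-Nt}dt$. As $N(x_0)=1$, the result is
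\begin{equation}
\psi_0(x)\ge\frac{\psi_0(\{0\})\,g^m}{N(x)}\sum_{\rm paths}\
\int_{0<t_1<\cdots<t_m}e^{-W}\,dt_1\cdots dt_m , \label{pathint}
\end{equation}
where $t_0=0$ and $W=\sum_{j=1}^mN(x_{j-1})(t_j-t_{j-1})$. If the $j$th
flip is placed at time $t_j$, then $W$ is the total lifetime of all
particles up to the last flip.

By positivity of $\psi_0$ we may assume $\ell$ is large. Put
\[ M=\lceil3\ell/\log\ell\rceil,\qquad \alpha_0=\lceil\sqrt\ell\,\rceil,
\qquad b_\alpha=\lceil M/\alpha\rceil\quad(\alpha_0\le\alpha\le M) . \]
Then $\sum b_\alpha\ge M\log(M/\alpha_0)\ge\ell$. Cover $[1,\ell]$ from the
left by blocks of lengths $b_{\alpha_0},b_{\alpha_0+1},\ldots$, stopping at
$\ell$ and shortening the last block if necessary. Every block satisfies
\[ \alpha b_\alpha\le2M\le\ell\le\alpha^2 , \]
so $b_\alpha\le\alpha$. Call site $0$ and the last site of each block
{\em posts}. Let $x$ be the set of posts, so that $\ell\in x$.

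Assign time windows to flips as follows.
\begin{itemize}
\item Sites $1,\ldots,\ell$ are filled in order, in consecutive windows
starting at time $0$. A site in block $\alpha$ has a window of length
$1/\alpha$.
\item When the last creation window of block $\alpha$ ends, its
$b_\alpha-1$ sites other than the post are emptied from right to left, in
consecutive windows of length $1/b_\alpha$.
\end{itemize}
Whatever times are chosen in these windows, each flip occurs while the site
to its left is occupied. So almost every choice gives a path from $\{0\}$
to $x$, with the same number $m\le2\ell$ of steps. Distinct choices give
distinct timed paths, and the set of choices has volume
\[ \prod_\alpha\alpha^{-b_\alpha}\,b_\alpha^{-(b_\alpha-1)}\ge(2M)^{-\ell} . \]

It remains to bound $W$. A particle of block $\alpha$ which is not a post
lives for time at most $b_\alpha/\alpha+1\le2$. These particles contribute
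at most $2\ell$. Filling block $\alpha$ takes time $b_\alpha/\alpha$,
during which at most $\alpha-\alpha_0+2\le\alpha$ posts are occupied. This
contributes at most $\ell$ in all. The last removal occurs within one time
unit of the end of the creation windows, so the posts contribute at most
$\ell+1$ more. Hence $W\le4\ell+1$, and (\ref{pathint}) gives
\[ \psi_0(x)\ge\frac{\psi_0(\{0\})\,g^{2\ell}e^{-4\ell-1}}
{(\ell+1)(2M)^\ell}\ge\Big(\frac{c\log\ell}{\ell}\Big)^\ell . \]
Since $\langle\psi_0,n_\ell\psi_0\rangle\ge\psi_0(x)^2$, this proves
Theorem \ref{T2}(b). \qed

\section{Complements}\label{Scomp}

\subsection{Finite chains}

The computations in \cite{PGC} use the operators
\[ H^{(k)}=\sum_{i=0}^{k-1}n_i(1-g\sigma_{i+1})+(1\pm g)n_k \]
on $\{x\in\Omega:r(x)\le k\}$. Fix either sign, and let
$E_1=\min(\Sigma\setminus\{E_0\})$.

\begin{Corollary}
Let $s>0$. As $k\to\infty$, the positive unit ground state of $H^{(k)}$
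converges in norm to $\psi_0$. The lower limit of the spectral gap of
$H^{(k)}$ is at least $\min(E_1-E_0,\,1-g)>0$.
\end{Corollary}

{\em Proof.} Suppose that, along a subsequence, unit eigenvectors $\phi_k$
of $H^{(k)}$ have eigenvalues tending to $E<E_0+1-g$. The bound
(\ref{Nbound}) holds for $H^{(k)}$ uniformly in $k$. So along a further
subsequence $\phi_k$ converges pointwise to some $\phi$ in the domain of
$H$, with $H\phi=E\phi$. The vectors $\xi_k=\phi_k-1_{\{r\le k\}}\phi$ tend
to $0$ pointwise, and $\|(H^{(k)}-E)\xi_k\|\to0$.

If $\|\xi_k\|$ did not tend to $0$, we could normalize and repeat the proof
of Lemma \ref{Lcut}. The only change is that the operator in summand $b$ is
$H\otimes1+1\otimes H^{(k-b)}$. This is at least $E_0+1-g$, a
contradiction. So $\phi_k\to\phi$ in norm.

Truncations of $\psi_0$ show that the ground state energies have upper
limit at most $E_0$. By the above, the energies tend to $E_0$ and the ground
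states tend to $\psi_0$. If the second eigenvalues had a limit point below
$\min(E_1,E_0+1-g)$, we would get a unit eigenvector orthogonal to $\psi_0$
with eigenvalue below $E_1$, which is impossible. \qed

\subsection{Long-lived states of positive density}

The following states are versions of the ``super-spin'' states of
\cite{PGC}. Take (\ref{Hdef}) on an open chain made of $j$ blocks of
$\ell\ge4$ sites each. Let $\phi$ be the normalized restriction of $\psi_0$
to $\{r\le\ell-2\}$, viewed as a state of one block. Let $\Phi$ be any of
the $2^j$ orthonormal product states in which each block is empty or in
state $\phi$. Write $O(t)=e^{itH}Oe^{-itH}$.

\begin{Corollary}\label{Cdens}
Let $s>0$. There is a constant $C$, depending only on $s$, such that for
every single-site observable $O$ of norm $1$ and every $t\ge0$,
\[ |\langle\Phi,O(t)\Phi\rangle-\langle\Phi,O\Phi\rangle|
\le t(1+t)\Big(\frac{C\log\ell}{\ell}\Big)^\ell . \]
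\end{Corollary}

{\em Proof.} Each configuration lies on at most one edge between
$\{r\le\ell-2\}$ and its complement, and both ends of such an edge have
$r\ge\ell-2$. So Theorem \ref{T2}(a) gives
$\varepsilon:=\|(H-E_0)\phi\|\le(C\ell^{-1}\log\ell)^\ell$. Let $\xi$ be
the component of $H\phi$ orthogonal to $\phi$. It is a vector on the same
block, of norm at most $\varepsilon$. On each non-empty block $\beta$ put
$Y_\beta=|\xi\rangle\langle\phi|+|\phi\rangle\langle\xi|$.

The last site of every block is empty in $\Phi$, so the terms of $H$ which
join blocks annihilate $\Phi$. Hence $\Phi$ is an eigenvector of
$H-\sum_\beta Y_\beta$, and
\[ \Big|\frac d{dt}\langle\Phi,O(t)\Phi\rangle\Big|
\le\sum_\beta\|[Y_\beta,O(t)]\| . \]
For a nearest-neighbor chain with terms of norm at most $2$, the
Lieb--Robinson bound \cite{LR,NS} gives absolute constants $C',v$ such that
$\|[Y,O(t)]\|\le C'\|Y\|\min(1,e^{vt-D})$ whenever $Y$ is supported at
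distance $D$ from $O$. The sum is therefore at most $C''\varepsilon(1+t)$.
Integrate in $t$. \qed

\subsection{The condition $s>0$}

\begin{Proposition}
For $s\le0$ there is no ground state in $\ell^2(\Omega)$.
\end{Proposition}

{\em Proof.} If $g>1$, the constant unit vector on $\{r\le k\}$ has energy
$(1-g)(k+1)/2+1/2$, which tends to $-\infty$.

If $g=1$, the energy of $\psi$ is the form $Q(\psi)$ in (\ref{form}). Define
\[ \pi x=\{0\}\cup\{i-1:i\in x,\ i\ge2\},\qquad
(U\psi)(x)=2^{-1/2}\psi(\pi x) . \]
The map $\pi$ is two-to-one onto $\Omega$, so $U$ is an isometry. It
collapses the edges which flip site $1$ and sends all other edges to edges,
each edge having at most two preimages. Hence $Q(U\psi)\le Q(\psi)$. A unit
minimizer $\psi$ could be taken positive and would then be unique (see the
Appendix), so $U\psi=\psi$. This gives
$|\psi(x)|=|U^k\psi(x)|\le2^{-k/2}$ for all $k$, a contradiction. \qed

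\appendix
\section{Appendix: operator background}

The vertex $x$ has $N(x)$ neighbors, each of degree at most $N(x)+1$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}
|\langle\phi,A\phi\rangle|\le\langle\phi,N\phi\rangle,\qquad
\|A\phi\|\le\|(N+1)\phi\| . \label{Abound}
\end{equation}
For $g<1$ the Kato--Rellich theorem shows that $H=N-gA$ is self-adjoint on
the domain of $N$, with the finitely supported functions as a core. Moreover
\begin{equation}
\|(N+1)\phi\|\le C(g)\,\big(\|H\phi\|+\|\phi\|\big) . \label{Nbound}
\end{equation}
The quadratic form is
\begin{equation}
\langle\phi,H\phi\rangle=(1-g)\langle\phi,N\phi\rangle+gQ(\phi),\qquad
Q(\phi)=\sum_{{\rm edges}\ \{x,y\}}|\phi(x)-\phi(y)|^2 , \label{form}
\end{equation}
so $H\ge1-g$.

The graph is connected: any $x$ is reached from $\{0\}$ by filling
$[1,r(x)]$ and then removing the unwanted particles from right to left.

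Finally let $g\le1$, and suppose a unit vector $\phi$ minimizes
(\ref{form}). Then so does $|\phi|$, which therefore solves the eigenvalue
equation. If $|\phi|$ vanished at a vertex it would vanish at all the
neighbors, so by connectedness it is strictly positive. The equality
$Q(|\phi|)=Q(\phi)$ forces $\phi$ to have constant phase. Two such vectors
cannot be orthogonal, so the minimizer is unique up to phase.

\end{document}
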